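# One median inequality for sequential and non-sequential support recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Malloy and Nowak (2011) is a pair of theorems: one says when non-sequential thresholding fails to recover a sparse support, and the other says when sequential thresholding succeeds. We prove both from one fact about medians, with one line of calculation each. The resulting bounds hold in every dimension and are stronger than the originals. We then use a change of measure to derive the Gaussian, Gamma and Poisson applications without extreme-value theory, correcting one constant. Section 2 alone is the complete proof of the main result.

## 1. The theorem and its background

### Setting

There are $n$ coordinates and an unknown support $S$ of size $s$, where $1\le s<n$. Put $N=n-s$. Observations of coordinate $i$ have density $f_1$ if $i\in S$ (a *signal*) and $f_0$ otherwise (a *null*). All observations are independent. We write $P_0$ and $P_1$ for probabilities concerning one null and one signal. The densities and the support may depend on $n$.

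**Non-sequential thresholding** computes a statistic $T_i$ from $2m$ observations of each coordinate and returns $\hat S_\tau=\{i:T_i>\tau\}$. Let $\mu$ be a median of $T_i$ under $P_1$.

**Sequential thresholding** makes $K=\lceil(1+\varepsilon)\log_2 n\rceil$ passes, with $\varepsilon>0$ fixed. On pass $k$ it computes a statistic $T_i^{(k)}$ from $m$ fresh observations of each surviving coordinate. It keeps $i$ if $T_i^{(k)}>\gamma$, where $\gamma$ is a median of this statistic under $P_0$. The final survivors form $\hat S_{\rm seq}$.

A null reaches pass $k$ with probability at most $2^{1-k}$. The sequential procedure therefore uses at most $2mN+msK$ observations on average, which matches the non-sequential budget $2mn$ to first order when $sK=o(n)$.

We regard all the $T_i^{(k)}$ as drawn in advance, whether or not they are inspected, and put
$$
A_n=\mathbb P\Big(\max_{i\notin S}T_i\ge\mu\Big),\qquad
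B_n=\mathbb P\Big(\min_{i\in S}\min_{k\le K}T_i^{(k)}>\gamma\Big).
$$

**Main theorem** (Malloy and Nowak [1, Theorems III.2 and III.3]).

- **(I)** If $A_n\to1$, then $\liminf_n\mathbb P(\hat S_\tau\ne S)\ge\frac12$ for every choice of thresholds $\tau=\tau_n$.
- **(II)** If $B_n\to1$, then $\mathbb P(\hat S_{\rm seq}\neq S)\to0$.

In [1] the hypotheses are printed as ratios to the medians. The forms above are the ones used in its proofs, and they agree with the printed forms when the medians are positive. Section 5 treats the other cases.

### Previous work

The proofs in [1] are short, elementary and separate. For (I), the error is minimized over thresholds by comparison with the threshold $\mu$. For (II), it is split into false positives and false negatives, and a second union bound is taken over the nulls. The applications then use cited Gaussian extreme-value results and four appendices. The procedure itself is related to distilled sensing [4].

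Malloy and Nowak later obtained conditions in terms of Kullback–Leibler divergence, using the Chernoff–Stein lemma and Chernoff information [2, 3]. In [3] they also remove a $\log\log n$ term by refining the procedure, a different theorem that we do not reprove. I know of no proof of (I) and (II) shorter than those in [1].

Our ingredients have precedents. A product formula for the success probability appears in [2]. Gao and Stoev [5] study data-dependent thresholds through null and signal extremes. Butucea, Mammen, Ndaoud and Tsybakov [6, Proposition 1] compare one signal with the largest null by placing a fixed level between them.

### What is new

1. **One proof for (I) and (II).** It needs no case distinction on $\tau$, no minimization and no continuity assumption.
2. **Stronger conclusions from that proof.** In (I), $\frac12$ improves to the sharp constant $1-2^{-s}$, even when $\tau$ is chosen with knowledge of the data and of $S$. In (II), the hypothesis is also necessary.
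3. **Short proofs of the applications.** These include the Gaussian lower bound $\frac12$ for every finite $n$.

Since the original proofs are already elementary, the gain in item 1 is unity and economy rather than new technique. The larger saving in length is in item 3.

## 2. Proof of the main theorem

**Theorem 1.** For arbitrary real-valued statistics and every $n$,
$$
\mathbb P\big(\hat S_\tau\ne S\text{ for all }\tau\big)\ \ge\ (1-2^{-s})\,A_n, \tag{a}
$$
$$
B_n\ \ge\ \mathbb P(\hat S_{\rm seq}=S)\ \ge\ (1-2^{-K})^{N}B_n. \tag{b}
$$

*Proof.* Both procedures return a set $\{i:X_i>\tau\}$. For the first, $X_i=T_i$. For the second, $X_i=\min_kT_i^{(k)}$ and $\tau=\gamma$. Such a set equals $S$ exactly when $U\le\tau<V$, where
$$
U=\max_{i\notin S}X_i\qquad\text{and}\qquad V=\min_{i\in S}X_i
$$
are independent.

A variable exceeds its median with probability at most $\frac12$. So *the minimum of $r$ independent copies is at most that median with probability at least $1-2^{-r}$*. Apply this to the $s$ signals in the first procedure, and to the $K$ passes of each null in the second:
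$$
\begin{aligned}
\mathbb P(\hat S_\tau\ne S\text{ for all }\tau)&\ \ge\ \mathbb P(V\le\mu)\,\mathbb P(U\ge\mu)\ \ge\ (1-2^{-s})\,A_n,\\
\mathbb P(\hat S_{\rm seq}=S)&\ =\ \mathbb P(U\le\gamma)\,\mathbb P(V>\gamma)\ \ge\ (1-2^{-K})^N B_n.
\end{aligned}
$$
The equality also gives the upper bound in (b). ∎

Since $1-2^{-s}\ge\frac12$ and $(1-2^{-K})^N\ge1-n^{-\varepsilon}$, this proves (I) and (II).

The constant in (a) is sharp. Let null statistics equal $0$, let signal statistics be uniform on $\{0,1\}$, and take $\mu=0$. Then $A_n=1$, and some threshold succeeds with probability exactly $2^{-s}$.

## 3. Removing the extreme-value hypotheses

Most of the work in [1] lies in checking that $A_n\to1$ and $B_n\to1$. For likelihood ratios, these hypotheses can be replaced by conditions on the medians themselves.

From now on $N\to\infty$, the densities $f_0,f_1$ have the same support, and the statistics are the log-likelihood ratios $\sum_j\log(f_1/f_0)(y_j)$, as in [1]. Write
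$$
\ell=\log(s\log_2n),\qquad \beta=P_1(T_i^{(1)}\le\gamma).
$$
Then $\ell\to\infty$, $\;e^\ell\le sK=O(e^\ell)$, and $B_n=(1-\beta)^{sK}$.

If $dP/dQ=e^L$, then for every event $E$ and every real $t$,
$$
P(E\cap\{L\le t\})=\int_{E\cap\{L\le t\}}e^L\,dQ\ \le\ e^t\,Q(E). \tag{1}
$$
This is the standard change of measure behind Stein's lemma. Its use in part (b) below is the converse argument of Verdú and Han [7]. Scarlett and Cevher [8] apply such arguments to support recovery.

**Theorem 2.**

**(a)** We have
$$
\mathbb P(\hat S_{\rm seq}\ne S)\le n^{-\varepsilon}+sK\beta\le n^{-\varepsilon}+sKe^{\gamma}.
$$

**(b)** Let $\hat S$ be any estimator based on $2m$ observations of each coordinate. For some support $S$ of size $s$ and every real $t$,
$$
\mathbb P(\hat S=S)\le P_1(T_i>t)+e^t/N.
$$
For $\hat S=\hat S_\tau$, this holds for every support of size $s$.

*Proof.* (a) Theorem 1(b) and $B_n\ge1-sK\beta$ give the first inequality. Inequality (1) with $t=\gamma$ gives $\beta\le e^\gamma$.

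(b) Fix a set $R$ of size $s-1$, and let $Q$ be the law of the data with support $R$. The $N+1$ events $E_i=\{\hat S=R\cup\{i\}\}$, $i\notin R$, are disjoint, so $Q(E_i)\le1/N$ for some $i$. The law with support $S=R\cup\{i\}$ has density $e^{T_i}$ with respect to $Q$. Apply (1) to $E_i$ and add $P_1(T_i>t)$. The last assertion follows by symmetry. ∎

Call a procedure *reliable* if its error probability tends to $0$. Taking $t=\mu$ in (b) gives the contrast of [1] in terms of two numbers:

> Sequential thresholding is reliable if $\gamma+\ell\to-\infty$. Every estimator using $2m$ observations per coordinate has worst-case error at least $\frac12-o(1)$ if $\mu-\log N\to-\infty$.

This also extends (I) to all such estimators. Indeed, $A_n\to1$ forces $NP_0(T_i\ge\mu)\to\infty$, while Markov's inequality gives $P_0(T_i\ge\mu)\le e^{-\mu}$.

## 4. The applications

Below, $m$ is fixed and $\delta>0$ is an arbitrary constant.

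### Gaussian model

Let $f_0=\mathcal N(0,1)$ and $f_1=\mathcal N(\theta,1)$ with $\theta>0$. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

**Corollary 3** (cf. [1, Corollaries IV.1 and IV.2]).

- If $m\theta^2\ge2\ell$, sequential thresholding is reliable.
- If $m\theta^2\le\log N$, then $\mathbb P(\hat S_\tau\ne S)\ge\frac12$ for every $\tau$, with no limit in $n$.

*Proof.* For $z>0$ we have $\Phi(-z)\le\int_z^\infty(u/z)\varphi(u)\,du=\varphi(z)/z$. In the first case, therefore,
$$
\beta=\Phi(-\theta\sqrt m)\le e^{-\ell}/\sqrt{4\pi\ell}.
$$
So $sK\beta\to0$, and Theorem 2(a) applies.

In the second case, standardize $T_i$ to be $\mathcal N(0,1)$ for a null and $\mathcal N(x,1)$ for a signal, where $x^2/2=m\theta^2\le\log N$. Write the threshold as $x-d$. A signal is selected with probability $p=\Phi(d)$, so we may assume $d>0$. A null is selected with probability
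$$
\alpha=e^{-x^2/2}\int_{-\infty}^{d}e^{xu}\varphi(u)\,du
\ \ge\ \frac1N\int_{-d}^{d}\cosh(xu)\,\varphi(u)\,du
\ \ge\ \frac{2p-1}{N}.
$$
The success probability is $p^s(1-\alpha)^N\le p\,e^{1-2p}\le\frac12$, since $2p\le e^{2p-1}$. ∎

This closes a small gap in [1], where the second claim is deduced from (I). Near the boundary, the hypothesis of (I) fails: if $m\theta^2=\log N-1$, then $A_n\le N\Phi(-x)\to0$.

### Gamma model

Nulls are $\mathcal{CN}(0,\theta_0)$ with $\theta_0>1$, and signals are $\mathcal{CN}(0,1)$. For $r$ observations, $G=\sum_j|y_j|^2$ is Gamma distributed with shape $r$ and scale $\theta_0$ or $1$, respectively. The log-likelihood ratio is
$$
r\log\theta_0-(1-1/\theta_0)\,G.
$$
Let $\nu_r$ be the median of $\mathrm{Gamma}(r,1)$.

**Corollary 4** (cf. [1, Corollaries IV.3 and IV.4]).

- Sequential thresholding is reliable if $\nu_m\theta_0\ge(1+\delta)\ell$.
- Its error probability tends to $1$ if $\nu_m\theta_0\le(1-\delta)\ell$.
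- If $\theta_0\le CN^{1/(2m)}$ for a constant $C$, then $\liminf_n\inf_\tau\mathbb P(\hat S_\tau\ne S)>0$.

*Proof.* In the first case $\theta_0\to\infty$ and
$$
\gamma=m\log\theta_0-\nu_m(\theta_0-1)\sim-\nu_m\theta_0,
$$
so $\gamma+\ell\to-\infty$.

In the second case, keeping one summand of $G$ gives $\beta=P_1(G\ge\nu_m\theta_0)\ge e^{-\nu_m\theta_0}$. Hence $B_n\le\exp(-e^{\delta\ell})\to0$, and Theorem 1(b) applies.

In the third case, put $\nu=\nu_{2m}$. Integrating the Gamma density gives
$$
P_0(G\le\nu)\ge e^{-\nu}\,\frac{(\nu/\theta_0)^{2m}}{(2m)!}\ge\frac cN
$$
for some $c=c(m,C)>0$. So $A_n\ge1-e^{-c}$, and Theorem 1(a) applies. ∎

The choice $C=2(m-1)$ gives [1, Corollary IV.3]. To compare the sequential constants, we use Choi's bounds $m-\frac13<\nu_m\le m-1+\log2$ [9].

The condition $\theta_0>\ell/m$ printed in [1, Corollary IV.4] is not sufficient. The choice $\theta_0=b\ell$ with $1/m<b<1/\nu_m$ satisfies it, yet the error tends to $1$. The condition $\theta_0>\log(Ks)/(m-1)$ reached in the proof there, for $m\ge2$, is sufficient and is covered by Corollary 4.

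### Poisson model

Nulls have rate $\theta_0$, and signals have a fixed rate $\theta_1$ with $0<\theta_1<\theta_0$. For $r$ observations with total count $Y$, the log-likelihood ratio is
$$
r(\theta_0-\theta_1)-Y\log(\theta_0/\theta_1).
$$

**Corollary 5** (cf. [1, Corollaries IV.5 and IV.6]).

- Sequential thresholding is reliable if $m\theta_0\log\theta_0\ge(1+\delta)\ell$, and hence if $m\theta_0>\ell+1$.
- If $2m\theta_0\le\log N$, then $\mathbb P(\hat S_\tau\ne S)\ge1-e^{-2m\theta_1}>0$ for every $\tau$.

*Proof.* In the first case $\theta_0\to\infty$. By Chebyshev's inequality, the null median of $Y$ is $(1+o(1))m\theta_0$. Thus $\gamma\sim-m\theta_0\log\theta_0$, and $\gamma+\ell\to-\infty$.

In the second case, $T_i$ never exceeds $t=2m(\theta_0-\theta_1)$. Theorem 2(b) bounds the success probability by $e^t/N\le e^{-2m\theta_1}$. ∎

## 5. The printed form of the hypotheses

The hypotheses of (I) and (II) appear in [1] as
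$$
\mathbb P\Big(\frac{\max_{i\notin S}T_i}{\mu}\ge1\Big)\to1,
\qquad
\mathbb P\Big(\frac{\min_{i\in S}\min_kT_i^{(k)}}{\gamma}\le1\Big)\to0.
$$
For positive medians these are exactly $A_n\to1$ and $B_n\to1$. For zero medians the ratios are undefined. Nothing true is lost in the remaining cases.

- If $\mu\le0$, the conclusion of (I) holds with no further hypothesis. Theorem 2(b) with $t=\mu$ gives error at least $\frac12-1/N$.
- If $\gamma<0$, division reverses the intended inequality and the literal statement of (II) is false. In the Gaussian model with fixed $\theta$, we have $\gamma=-m\theta^2/2$. The printed probability then equals $B_n=(1-\beta)^{sK}$, which tends to $0$, while Theorem 1(b) shows that the error tends to $1$.

The last example, with $s$ fixed, also shows that the $\log\log n$ term in $\ell$ cannot be dropped for this procedure. That term is present in the formal results of [1], though omitted in its introduction.
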